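\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\g{\mathfrak{g}}
\newcommand\p{\mathfrak{p}}
\newcommand\n{\mathfrak{n}}
\newcommand\K{\mathcal{K}}
\newcommand\Po{\mathcal{P}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Gr{\mathrm{Gr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[KdV structures on Grassmannians]
{KdV structures on Grassmannians and conformal spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'\i\ Beffa and Eastwood proved that the Schwarzian flow and the geometric Poisson brackets for curves in $\Gr_2(\R^4)$ restrict, in a natural frame, to a decoupled or a complexly coupled biHamiltonian KdV system. They also identified the unrestricted structure with that of the noncommutative KdV equation. We give a short, self-contained proof of both theorems. The noncommutative theorem follows, on every $\Gr_p(\R^{2p})$, from a single block commutator. The two KdV systems are its restrictions to the commutative subalgebras $\R\oplus\R$ and $\mathbb C$ of the $2\times2$ matrices. The results carry over to the conformal sphere of signature $(2,2)$.
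\end{abstract}
\maketitle

\section{Introduction}

The differential invariants of curves in a homogeneous space $G/P$, with $G$ semisimple, inherit a Poisson bracket from the loop algebra of $G$ (\cite{M1}). Equations of KdV type often appear among its Hamiltonian flows, sometimes only after part of the invariants have been set to zero. Whether the bracket passes to such a level set depends on the moving frame that defines the invariants. In conformal geometry the appropriate frames are the natural frames of \cite{M2}.

In \cite{ME}, Mar\'\i\ Beffa and Eastwood studied this question for the Grassmannian $\Gr_2(\R^4)$, which is also the conformal sphere of signature $(2,2)$. There a natural frame has two invariants $k_1,k_2$ of Schwarzian type and two others, $\kappa_3,\kappa_4$. Their main results are Theorems 9 and 10 of \cite{ME}. The first says that the Schwarzian flow and both geometric brackets restrict to $\kappa_3=\kappa_4=0$, where they give a decoupled or a complexly coupled biHamiltonian KdV system. The second says that, in a Laguerre--Forsyth frame, the same flow and brackets give the noncommutative KdV equation with its biHamiltonian structure from \cite{OS}.

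Their proof starts from a local frame, obtained by normalizing the group action through order four. It uses the Fels--Olver recurrence formulas, a generation theorem of Hubert, and Mar\'\i\ Beffa's general theorems on reduction and geometric realization. The natural frames are found by a second normalization on the conformal sphere. The reduced brackets are then computed three times: entry by entry for real eigenvalues, entry by entry for complex eigenvalues, and in block form for the Laguerre--Forsyth frame.

In this paper we prove the two theorems in the opposite order, and we do not normalize the diagonal block of the Maurer--Cartan matrix. That block enters only through a covariant derivative, so one calculation serves all the frames, for the flow as well as for the brackets. Two observations then replace the case-by-case work. First, the non-local term in the bracket is the gradient of the Hamiltonian with respect to the diagonal block, so it vanishes for Hamiltonians depending only on $k_1,k_2$. Second, $\kappa_3=\kappa_4=0$ says that the noncommutative KdV potential takes its values in a fixed commutative algebra. We need neither the local frame nor any of the general theorems just mentioned. Beyond linear algebra and linear ordinary differential equations, we use only the fact that the loop algebra bracket we start from is Poisson. The negative result on the local frame, \cite[Theorem 4]{ME}, is a separate statement that we neither use nor reprove.

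Most of the ingredients are known. The Laguerre--Forsyth frame goes back to Wilczynski \cite{W} for $p=2$, and our construction of it is that of \'Alvarez Paiva and Dur\'an \cite{AD}. Gauge normal forms, and the use of a translation to get compatible brackets, are standard in Drinfeld--Sokolov reduction \cite{DS}; see \cite{FHM} for the matrix case. The non-local matrix bracket is obtained from the Gelfand--Dickey bracket in \cite{B} and \cite{DKV}, and the block commutator we use also occurs in \cite{ME}. The noncommutative Schwarzian flow is linked to KdV by B\"acklund transformations in \cite{CLS}. KdV systems over commutative algebras are studied in \cite{SZ}, and our restriction argument is of the kind used for fixed sets of Poisson involutions (\cite{X}). Our contribution is the short route from these ideas to the theorems of \cite{ME}.

Section 2 describes the two manifolds, and section 3 contains the frames and the block calculation. The noncommutative theorem is proved in section 4. In section 5 we deduce the theorem on natural frames and the conformal corollaries.

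\section{The Grassmannian and the conformal sphere}

Let $G=\SL(2p,\R)$, with Lie algebra $\g$, and write matrices in $p\times p$ blocks. Let $P$ be the block lower triangular subgroup and $\p$ its Lie algebra. The orthogonal complement of $\p$ in $\g$ for the trace form is
\[
\n=\left\{\begin{pmatrix}0&0\\ \ast&0\end{pmatrix}\right\}.
\]
Taking the span of the last $p$ columns identifies $G/P$ with $\Gr_p(\R^{2p})$. We use the chart in which a $p\times p$ matrix $u$ represents the column span of $\binom uI$.

Primes and $D$ denote $d/dx$. As in \cite{ME}, statements about curves $u(x)$ are local, and curves are assumed to satisfy $\det u'>0$. The Schwarzian derivative and the Schwarzian flow are
\begin{equation}\label{flow}
S(u)=(u')^{-1}u'''-\tfrac32\big((u')^{-1}u''\big)^2,\qquad u_t=u'S(u).
\end{equation}
Neither changes when $u$ is multiplied on the left by a constant invertible matrix, so the case $\det u'<0$ reduces to ours.

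For $p=2$ we recall the classical Pl\"ucker correspondence. The quadratic form $\omega\wedge\omega$ on $\Lambda^2\R^4$ has signature $(3,3)$, and its null lines form the conformal sphere $\SO_0(3,3)/P_C$ of signature $(2,2)$. Sending a plane to its second exterior power identifies $\Gr_2(\R^4)$ with this sphere. The identification is equivariant for the double cover
\[
\Phi:\SL(4,\R)\to\SO_0(3,3),\qquad \Phi(g)=\Lambda^2g.
\]
We have $\ker\Phi=\{\pm I\}$ and $P=\Phi^{-1}(P_C)$, and $d\Phi$ doubles the trace form.

\section{The geometry of Grassmannian curves}

\subsection{Moving frames and their Maurer--Cartan matrices}
A frame along a curve is a lift $\rho(x)$ of the curve to $G$, and its Maurer--Cartan matrix is $L=\rho^{-1}\rho'$. Any other frame is $\rho g$ with $g(x)\in P$, and has matrix
\[
L^g=g^{-1}Lg+g^{-1}g'.
\]
We call a frame \emph{adapted} if its Maurer--Cartan matrix has the form
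\begin{equation}\label{K}
K(a,q)=\begin{pmatrix}a&I\\ q&a\end{pmatrix}.
\end{equation}
This matrix lies in $\g$ when $\tr a=0$.

\begin{proposition}\label{normal}
Every $\g$-valued function $L=(L_{ij})$ with $\det L_{12}>0$ is brought to the form \eqref{K} by a $P$-valued gauge that is a smooth function of $L$ and $L'$. The remaining gauge freedom consists of the matrices $\diag(g,g)$ with $\det g=\pm1$, which act by
\begin{equation}\label{gauge}
(a,q)\mapsto(g^{-1}ag+g^{-1}g',\ g^{-1}qg).
\end{equation}
\end{proposition}

\begin{proof}
An element of $P$ is a product $\diag(g_1,g_2)\left(\begin{smallmatrix}I&0\\ z&I\end{smallmatrix}\right)$. The first factor changes $L_{12}$ into $g_1^{-1}L_{12}g_2$. This equals $I$ for $g_2=(\det L_{12})^{-1/(2p)}I$ and $g_1=L_{12}g_2$. The second factor fixes $L_{12}$ and, when $L_{12}=I$, adds $2z$ to $L_{11}-L_{22}$. So exactly one $z$ makes the diagonal blocks equal. The same formulas show that the form \eqref{K} is preserved precisely when $g_1=g_2$ and $z=0$.
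\end{proof}

We write $\nabla y=y'+[a,y]$. If $y$ is replaced by $g^{-1}yg$ under \eqref{gauge}, then $\nabla y$ is replaced by $g^{-1}(\nabla y)g$.

Adapted frames can be written down directly. Put
\[
v=\tfrac12(u')^{-1}u'',\qquad \gamma=\binom uI,\qquad \eta=\gamma'-\gamma v.
\]
Since $\gamma''=2\gamma'v$ and $v'-v^2=\frac12S(u)$, we have
\[
\eta'=\eta v-\tfrac12\gamma S(u),\qquad \gamma'=\eta+\gamma v,\qquad \det(\eta,\gamma)=\det u'.
\]
By Proposition \ref{normal}, the adapted frames are therefore the matrices $\rho=(\eta b,\gamma b)$ with $(\det b)^2\det u'=1$. For these,
\begin{equation}\label{aq}
a=b^{-1}(b'+vb),\qquad q=-\tfrac12b^{-1}S(u)b.
\end{equation}

\begin{proposition}\label{LF}
Every curve has an adapted frame with $a=0$, called a Laguerre--Forsyth frame. It is unique up to a constant gauge \eqref{gauge}. The entries of its matrix $q$ are independent and generating (non-local) differential invariants.
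\end{proposition}

\begin{proof}
Start from any adapted frame and apply \eqref{gauge} with $g'=-ag$, $g(x_0)=I$. Here $\det g=1$ because $\tr a=0$. Only constant gauges preserve $a=0$. Left translation by $G$ takes frames to frames and does not change $q$.

Translate the curve so that $\rho(x_0)=I$. The equation $\rho'=\rho K(0,q)$ then expresses every derivative of the curve at $x_0$ in terms of $q(x_0),q'(x_0),\dots$. Hence every differential invariant is a function of these. Conversely, solving the same equation for an arbitrary $q$ gives a curve with $u'(x_0)=I$. So the entries of $q$ and their derivatives satisfy no relation.
\end{proof}

\subsection{Invariant evolutions}
The following calculation governs both the flow and the brackets.

\begin{proposition}\label{block}
Let $K=K(a,q)$, $X=\left(\begin{smallmatrix}\alpha&r\\ \zeta&\beta\end{smallmatrix}\right)$ and $s=\alpha+\beta$. If $X'+[K,X]$ lies in $\n$ and has lower left block $w$, then
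\begin{gather}
\alpha-\beta=\nabla r,\qquad \nabla s=[r,q],\label{s}\\
2w=-\nabla^3r+\nabla(qr+rq)+q\nabla r+(\nabla r)q+[q,s].\label{w}
\end{gather}
\end{proposition}

\begin{proof}
Multiplying out,
\[
X'+[K,X]=\begin{pmatrix}\nabla\alpha+\zeta-rq&\nabla r+\beta-\alpha\\
\nabla\zeta+q\alpha-\beta q&\nabla\beta+qr-\zeta\end{pmatrix}.
\]
The upper right block and the sum of the diagonal blocks give \eqref{s}. The difference of the diagonal blocks gives $2\zeta=qr+rq-\nabla^2r$. Substitute this, together with $2\alpha=s+\nabla r$ and $2\beta=s-\nabla r$, in the lower left block.
\end{proof}

\begin{proposition}\label{real}
Along a solution of \eqref{flow}, the Laguerre--Forsyth frames can be chosen so that $q$ satisfies the noncommutative KdV equation
\begin{equation}\label{KdV}
q_t=q'''-3(qq'+q'q).
\end{equation}
\end{proposition}

\begin{proof}
Take Laguerre--Forsyth frames $\rho=(\eta b,\gamma b)$ depending smoothly on $t$, and let $X=\rho^{-1}\rho_t$. Then $X'+[K,X]=K_t\in\n$, so Proposition \ref{block} applies with $w=q_t$.

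The last block column of $\rho_t=\rho X$ reads $(\gamma b)_t=\eta br+\gamma b\beta$. Multiplying on the left by $(I,-u)$, which annihilates $\gamma$, we get
\begin{equation}\label{velocity}
u_t=u'\,b\,r\,b^{-1}.
\end{equation}
By \eqref{aq}, the flow \eqref{flow} is thus $r=-2q$. Now \eqref{s} gives $s'=0$, and \eqref{w} gives \eqref{KdV} with the extra term $\frac12[q,s]$. A gauge $g(t)$, independent of $x$, replaces $s$ by $g^{-1}sg+2g^{-1}g_t$. We remove the extra term by solving $g_t=-\frac12sg$, with $\det g=1$ since $\tr s=0$.
\end{proof}

\section{Geometric Hamiltonian structures and noncommutative KdV}

Let $\langle X,Y\rangle=\int_{S^1}\tr(XY)\,dx$, where $S^1=\R/\mathbb Z$. Functionals are assumed to be smooth with smooth gradients, and may be defined only on an open set. If $F$ is a functional on loops $L$ in $\g$, we write $X_F$ for its gradient. The two structures to be reduced are
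\begin{equation}\label{brackets}
\{F,H\}=\langle X_F'+[L,X_F],X_H\rangle,\qquad
\{F,H\}_0=\langle[L_0,X_F],X_H\rangle,
\end{equation}
where $L_0=\left(\begin{smallmatrix}0&0\\ I&0\end{smallmatrix}\right)$. The first is the Lie--Poisson bracket of the centrally extended loop algebra (see \cite{DS}).

The space $\K$ of differential invariants is the quotient of the open set $\det L_{12}>0$ by the gauge action of loops in $P$. By Proposition \ref{normal}, a functional on $\K$ is a functional $f(a,q)$ invariant under \eqref{gauge}, and it has a unique gauge invariant extension $F(L)$. As in \cite{ME}, the geometric brackets $\{f,h\}$ and $\{f,h\}_0$ are the values of \eqref{brackets} at $L=K(a,q)$. We first compute them, and then show that they are Poisson.

Gauge invariance gives $\langle X_F,\xi'+[L,\xi]\rangle=0$ for all loops $\xi$ in $\p$. After integration by parts this says that $X_F'+[L,X_F]\in\n$. So Proposition \ref{block} applies to $X_F$ at $L=K(a,q)$; we denote its data by $r_f,s_f,w_f$. Varying $q$ and $a$ in \eqref{K} shows that
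\begin{equation}\label{grad}
r_f=\frac{\delta f}{\delta q},\qquad s_f=\frac{\delta f}{\delta a}.
\end{equation}
Also $[L_0,X_F]=\left(\begin{smallmatrix}-r_f&0\\ \nabla r_f&r_f\end{smallmatrix}\right)$ by \eqref{s}. Therefore
\begin{equation}\label{reduced}
\{f,h\}=\langle w_f,r_h\rangle,\qquad
\{f,h\}_0=\langle\nabla r_f,r_h\rangle-\langle r_f,\nabla r_h\rangle=\langle2\nabla r_f,r_h\rangle.
\end{equation}
The two Hamiltonian vector fields of $f$ thus leave $a$ fixed, and move $q$ by $w_f$ and by $2\nabla r_f$ respectively.

Now pass to the Laguerre--Forsyth gauge $a=0$, conjugating $r$ and $s$ along with $q$. These matrices become periodic only up to conjugation by the monodromy of the gauge, but the integrands in \eqref{reduced} do not change. Since $\nabla$ becomes $D$, the brackets are given by the operators
\begin{equation}\label{ops}
\begin{aligned}
\Po r&=\tfrac12\big(-r'''+(qr+rq)'+qr'+r'q-[q,D^{-1}[q,r]]\big),\\
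\Po_0r&=2r'.
\end{aligned}
\end{equation}
Up to normalization, these are the noncommutative KdV operators of \cite{OS}. The non-local term has an exact meaning for every functional on $\K$: by \eqref{s}, the required primitive of $[q,r_f]$ is $-s_f$.

\begin{theorem}\label{nc}
A curve in $\Gr_p(\R^{2p})$ has a non-local frame with Maurer--Cartan matrix $\left(\begin{smallmatrix}0&I\\ q&0\end{smallmatrix}\right)$, and the entries of $q$ are independent and generating differential invariants. The structures \eqref{brackets} reduce to compatible Poisson brackets on $\K$, given in these invariants by \eqref{ops}. The noncommutative KdV equation \eqref{KdV} is Hamiltonian for both, and it is induced by the curve flow \eqref{flow}.
\end{theorem}

\begin{proof}
After Propositions \ref{LF} and \ref{real} and the calculation above, it remains to prove that the brackets are Poisson and compatible, and to give the Hamiltonians.

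If $F$ is gauge invariant, a gauge transformation of $L$ conjugates both $X_F$ and $X_F'+[L,X_F]$. The invariant functionals are therefore closed under the first bracket in \eqref{brackets}. Hence $\{\,,\}$ is a Poisson bracket on $\K$.

For a constant $\lambda$, the translation $q\mapsto q+\lambda I$ commutes with \eqref{gauge}, so it acts on $\K$. Transporting $f$ by it does not change the gradients \eqref{grad}, and by \eqref{w} it adds $2\lambda\nabla r_f$ to $w_f$. Thus $\{\,,\}+\lambda\{\,,\}_0$ is the pull-back of $\{\,,\}$, and is a Poisson bracket on $\K$ for every $\lambda$. The coefficient of $\lambda^2$ in its Jacobi identity is the Jacobi identity for $\{\,,\}_0$.

Finally, consider the invariant functionals
\begin{equation}\label{ham}
h_1=-\int_{S^1}\tr q^2\,dx,\qquad
h_0=-\int_{S^1}\tr\big(\tfrac14(\nabla q)^2+\tfrac12q^3\big)\,dx.
\end{equation}
We have $r_{h_1}=-2q$, $s_{h_1}=0$ and $r_{h_0}=\frac12\nabla^2q-\frac32q^2$. Hence
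\[
w_{h_1}=2\nabla r_{h_0}=\nabla^3q-3\nabla(q^2),
\]
which is the right side of \eqref{KdV} when $a=0$.
\end{proof}

For $p=2$ this is \cite[Theorem 10]{ME}, where $q$ is called $\widehat K$. The flow written there as $u_t=u_1\widehat K$ is to be read in the moving frame, that is, as \eqref{velocity} with $r=\widehat K$. It is \eqref{flow} with time rescaled by the factor $-\frac12$.

\section{Natural frames: coupled and decoupled systems of KdV equations}

Let $p=2$, and assume, as in \cite{ME}, that $S(u)$ has distinct eigenvalues. According to whether they are real or complex, put
\[
j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{or}\qquad
j=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Call a matrix \emph{even} if it commutes with $j$ and \emph{odd} if it anticommutes with $j$. Since $j^2=\pm I$, every matrix is uniquely the sum of an even and an odd part, and odd matrices are traceless. The even matrices form the commutative algebra $C=\R I+\R j$, which is $\R\oplus\R$ or $\mathbb C$. The centralizer of any non-scalar element of $C$ is $C$ itself.

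\begin{definition}
An adapted frame is \emph{natural} if $q$ is even and $a$ is odd.
\end{definition}

In the real and the complex case respectively, this means
\[
q=\begin{pmatrix}k_1&0\\0&k_2\end{pmatrix},\ 
a=\begin{pmatrix}0&\kappa_3\\ \kappa_4&0\end{pmatrix};\qquad
q=\begin{pmatrix}k_1&-k_2\\k_2&k_1\end{pmatrix},\ 
a=\begin{pmatrix}\kappa_3&\kappa_4\\ \kappa_4&-\kappa_3\end{pmatrix}.
\]
These are exactly the natural Maurer--Cartan matrices of \cite{ME}. By \eqref{aq}, the eigenvalues of $S(u)$ are $k_1,k_2$, or $k_1\pm ik_2$, multiplied by $-2$. We label them so that $k_1>k_2$, or $k_2>0$.

Natural frames exist. Take as columns of $b$ two eigenvectors of $S(u)$, or the real and imaginary parts of one, scaled so that $(\det b)^2\det u'=1$. Then $q$ is even. If $a_+$ is the even part of $a$, the gauge $g=\exp(-\int a_+)$ lies in $C$ and has determinant $1$. It fixes $q$ and makes $a$ odd.

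For periodic natural invariants, the level set $\kappa_3=\kappa_4=0$ is
\[
\Sigma=\{(0,q):\ q\text{ is a loop in }C\text{ with distinct eigenvalues}\}.
\]
Since $k_1,k_2$ are determined by the eigenvalues of $q$, a functional $f(k_1,k_2)$ is invariant under \eqref{gauge}. We regard it as a functional on an open subset of $\K$ containing $\Sigma$.

\begin{theorem}\label{natural}
Let $u(t,x)$ be a solution of \eqref{flow} in $\Gr_2(\R^4)$, written in natural frames. As $\kappa_3,\kappa_4\to0$, the evolution of $k_1,k_2$ becomes the decoupled system
\begin{equation}\label{dec}
(k_i)_t=k_i'''-6k_ik_i',\qquad i=1,2,
\end{equation}
in the real case, and the complexly coupled system
\begin{equation}\label{coup}
(k_1)_t=k_1'''-3(k_1^2-k_2^2)',\qquad (k_2)_t=k_2'''-6(k_1k_2)'
\end{equation}
in the complex case. The flow is tangent to the level set $\kappa_3=\kappa_4=0$.

Both geometric brackets reduce to this level set: along it, functionals of $k_1,k_2$ commute with functionals of $\kappa_3,\kappa_4$, and the brackets among functionals of $k_1,k_2$ form a Poisson pencil. This pencil is given by the KdV operators over $C$,
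\begin{equation}\label{opsC}
\Po=-\tfrac12D^3+Dq+qD,\qquad \Po_0=2D,
\end{equation}
and the system \eqref{dec} or \eqref{coup} is biHamiltonian with respect to it.
\end{theorem}

\begin{proof}
The natural frames differ from those of Proposition \ref{real} by a gauge \eqref{gauge}, with $a=g^{-1}g'$. Putting $c=g^{-1}g_t$ and conjugating \eqref{KdV}, we obtain
\begin{equation}\label{cov}
a_t=\nabla c,\qquad q_t=\nabla^3q-3\nabla(q^2)+[q,c].
\end{equation}
Here $\nabla=D+A$, where $D$ preserves parity and $A=\ad a$ reverses it. The term $[q,c]$ is odd because $C$ is commutative. So the even part of the second equation is
\[
q_t=q'''-6qq'+(DA^2+ADA+A^2D)q.
\]
The last summand is a polynomial in $a,a',q,q'$, each term of which has an undifferentiated factor $a$. Hence the limit as $a\to0$, with $a',q,q'$ bounded, is $q_t=q'''-6qq'$. In components this is \eqref{dec} or \eqref{coup}.

If $a$ vanishes identically at some time, the odd part of the same equation is $[q,c]=0$ at that time, so $c$ is even. Then $a_t=c'$ is both even and odd, and therefore zero. This proves tangency.

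Now let $f$ be a functional of $k_1,k_2$. It does not depend on $a$, so $s_f=0$ by \eqref{grad}. Then \eqref{s} gives $[r_f,q]=0$, so along $\Sigma$ the gradient $r_f$ takes values in $C$. All the factors in \eqref{w} now commute, and the two Hamiltonian vector fields of $f$ along $\Sigma$ are
\[
a_t=0,\quad q_t=-\tfrac12r_f'''+(qr_f)'+qr_f'
\qquad\text{and}\qquad
a_t=0,\quad q_t=2r_f'.
\]
This gives \eqref{opsC} and shows that both fields are tangent to $\Sigma$. Consequently $f$ commutes along $\Sigma$, for every bracket in the pencil, with each functional that is constant on $\Sigma$. This includes the functionals of $\kappa_3,\kappa_4$.

It also follows that $\{f,h\}|_\Sigma$ depends only on $h|_\Sigma$. So the iterated restricted brackets of functionals of $k_1,k_2$ are the restrictions of their iterated brackets on $\K$. The Jacobi identity therefore passes from $\K$ to $\Sigma$, for the whole pencil. Finally, the restrictions of \eqref{ham} to $\Sigma$ have the $C$-valued gradients $-2q$ and $\frac12q''-\frac32q^2$. The operators \eqref{opsC} send these, respectively, to $q'''-6qq'$.
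\end{proof}

To compare with \cite[Theorem 9]{ME}, we write \eqref{opsC} in components. Let $f_i=\delta f/\delta k_i$ and $E_i=-\frac12D^3+Dk_i+k_iD$.

{\it Real case}. Here $r_f=\diag(f_1,f_2)$, so the operators acting on $(f_1,f_2)$ are
\[
\Po=\begin{pmatrix}E_1&0\\0&E_2\end{pmatrix},\qquad
\Po_0=2\begin{pmatrix}D&0\\0&D\end{pmatrix}.
\]

{\it Complex case}. Here $q=k_1I+k_2j$ and $r_f=\frac12(f_1I-f_2j)$, so
\[
\Po=\frac12\begin{pmatrix}E_1&Dk_2+k_2D\\ Dk_2+k_2D&-E_1\end{pmatrix},\qquad
\Po_0=\begin{pmatrix}D&0\\0&-D\end{pmatrix}.
\]
These are the operators found in \cite{ME}, up to a constant factor in $\Po_0$.

We end on the conformal sphere. The map $\Phi$ of section 2 carries curves, frames and invariant flows to their conformal counterparts, and it preserves \eqref{brackets} up to constant factors. The conformal natural frames are the images of the Grassmannian ones. A loop in $P_C$ lifts to a $P$-valued map with $g(x+1)=\pm g(x)$. Since $-I$ acts trivially as a gauge, our arguments hold unchanged when these maps are admitted as gauge transformations. Theorems \ref{natural} and \ref{nc} therefore give the following.

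\begin{corollary}
On the conformal sphere of signature $(2,2)$, the image of \eqref{flow} is a conformally invariant curve flow tangent to the level set $\kappa_3=\kappa_4=0$ of the natural invariants. As $\kappa_3,\kappa_4\to0$, it induces \eqref{dec} in the real case and \eqref{coup} in the complex case.
\end{corollary}

\begin{corollary}
The two geometric brackets on the differential invariants of curves in this sphere form a Poisson pencil, equivalent to that of the $2\times2$ noncommutative KdV equation.
\end{corollary}

\end{document}
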